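\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\on}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\orb}{V_N^{\on{orb}(g)}}

\begin{document}

\title{Holomorphic Vertex Operator Algebras and Self-dual Integral Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V$ be a holomorphic vertex operator algebra of central charge $24$
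with $V_1\neq 0$. We determine exactly which primes have to be inverted
in the ring of algebraic integers for $V$ to have a self-dual form. Of
the $70$ such algebras, only the $24$ Niemeier lattice algebras have
self-dual integral forms. This follows from two results valid for all
central charges. A cyclic orbifold of order $n$ of a unimodular lattice
algebra has a self-dual form once $n$ is inverted. A holomorphic algebra
can have a self-dual form only over a ring in which the determinant of
its associated lattice is invertible.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{B} Borcherds attached to an even lattice $N$ a vertex algebra
over $\Z$ (see \cite{DG,Mc} for detailed treatments). When $N$ is
positive definite and unimodular, this algebra is self-dual in two
senses. Its complexification $V_N$ is holomorphic, i.e., it is its own
unique irreducible module, and its invariant bilinear form is unimodular
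in every degree. The second property makes the reduction modulo every
prime simple. For the moonshine module $V^\natural$ such reductions are
the basis of modular moonshine. Borcherds and Ryba \cite{BR} worked with
a self-dual form of $V^\natural$ over $\Z[1/2]$, and Carnahan \cite{C}
later constructed one over $\Z$.

These examples raise the question of whether every holomorphic vertex
operator algebra has a self-dual integral form. The first case is
central charge $24$. Here there are $70$ algebras with $V_1\neq0$, listed
by Schellekens \cite{S}, and $46$ of them are not lattice algebras. To
our knowledge the question has remained open for these $46$.

In this paper we show that the answer is negative for each of them, and
we find the exact set of primes at which it fails. Let $\Zb$ be the ring
of algebraic integers. A Cartan subalgebra of $V_1$ determines an even
lattice $L$ and a subalgebra $V_L\subset V$. We prove that if $V$ is one
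of the $70$ algebras and $\Zb\subset A\subset\C$ is a ring, then
\[
 V \text{ has a self-dual form over } A
 \quad\Longleftrightarrow\quad |L^*/L| \text{ is invertible in } A
\]
(Theorem \ref{main}). In particular, the only primes that ever have to
be inverted are $2$, $3$, $5$ and $7$.

The implication from right to left comes from a general statement about
orbifolds. Let $g$ be an automorphism of $V_N$ of order $n$ for which the
orbifold
\[
 \orb=\bigoplus_{i\in\Z/n\Z}V^i
\]
is defined, so that $V^i$ is an eigenspace in the $g^i$--twisted sector.
We show that $\orb$ has a self-dual form over $\Zb[1/n]$ (Theorem
\ref{orbifold}). We first construct in each $V^i$ an integral structure
which stays irreducible modulo every maximal ideal. Locality then shows
that these structures can be rescaled so that their sum is closed under
all products. No formula for the product of two twisted sectors is
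needed. The closest earlier result is in \cite{C}, where self-dual forms
over cyclotomic rings are built for orbifolds by particular
fixed-point-free isometries of the Leech lattice. The idea of generating
a form of a graded extension from forms of some of its components also
appears there. Our theorem allows any $N$ and any admissible $g$.

The implication from left to right holds for every holomorphic $V$ and
every subring of $\C$ (Theorem \ref{obstruction}). It is obtained from the
eigenvalues of a Casimir operator on $V\otimes V$. Such operators were
used in \cite{GV} to extract information about $V_1$ from higher genus
partition functions. As a consequence, a holomorphic algebra with a
self-dual form over $\Zb$ is the tensor product of a unimodular lattice
algebra and an algebra with no vectors of weight one.

We do not classify the algebras with $V_1=0$ which have self-dual
integral forms, although we give one of central charge $48$ which has
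none. We also do not look for the smallest number field over which our
forms are defined.

\section{Vertex Algebras and Integral Forms}

\subsection{Conventions}

We refer to \cite{FLM,EMS} for vertex operator algebras and their twisted
modules. All our algebras $V=\bigoplus_{m\geq0}V_m$ have $V_0=\C\vac$ and
carry a non-degenerate symmetric bilinear form with $(\vac,\vac)=1$ and
\begin{equation}\label{inv}
 (Y(a,z)u,v)=\big(u,Y(e^{zL_1}(-z^{-2})^{L_0}a,z^{-1})v\big).
\end{equation}
By \emph{holomorphic} we mean in addition that $V$ is rational and
$C_2$--cofinite, and that $V$ is its only irreducible module.

Let $g$ be an automorphism of $V$ with $g^n=1$, and let $M$ be a
$g$--twisted module, graded by $L_0$ with finite-dimensional weight
spaces $M_x$. The modes $a_{(r)}$ on $M$ are indexed by
$r\in\frac1n\Z$. If $a$ is an eigenvector of $g$, they are indexed by
one coset of $\Z$. For $r$ in this coset and $l\in\Z$ we have
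\begin{multline}\label{borcherds}
 \sum_{j\geq0}\binom rj (a_{(l+j)}b)_{(r+s-j)}\\
 =\sum_{j\geq0}(-1)^j\binom lj
 \big(a_{(r+l-j)}b_{(s+j)}-(-1)^l b_{(s+l-j)}a_{(r+j)}\big).
\end{multline}
The coefficients $\binom rj$ belong to $\Z[1/n]$.

\subsection{Forms}

Let $A$ be a subring of $\C$. An \emph{$A$--structure} on a graded vector
space $M$ is a graded $A$--submodule $M_A$ whose components $M_{A,x}$ are
finitely generated and projective, and for which $M_A\otimes_A\C\to M$ is
an isomorphism.

\begin{definition}
A \emph{form of $V$ over $A$} is an $A$--structure $V_A$ which contains
$\vac$ and is closed under all the products $a_{(l)}b$. It is
\emph{self-dual} if $(\ ,\ )$ restricts to a perfect $A$--valued pairing
on each $V_{A,m}$.
\end{definition}

A self-dual form over $A$ gives one over any larger subring. Every form
is preserved by the operators $L_{-1}^k/k!$, which send $a$ to
$a_{(-k-1)}\vac$. A self-dual form is therefore also preserved by their
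adjoints $L_1^k/k!$.

From now until the end of Section \ref{sec:orb} we fix $n\geq1$ and put
\[
 R=\Zb[1/n].
\]
This is an integrally closed B\'ezout domain with fraction field
$\ol{\Q}$, so finitely generated torsion-free $R$--modules are free. The
residue fields of its maximal ideals are algebraically closed. Any root
of a unit of $R$ is a unit of $R$. So is $1-\xi$ for every $n$th root of
unity $\xi\neq1$.

Let $V_R$ be a $g$--invariant form. We call an $R$--submodule of $M$
\emph{stable} if it is graded and preserved by all modes of elements of
$V_R$.

\begin{lemma}\label{modes}
{\rm(a)} A graded $R$--submodule of $M$ which is preserved by the modes
of a generating set of $V_R$ is stable.

{\rm(b)} On a given weight space $M_x$, a product of modes of
homogeneous elements of $V_R$ agrees with a finite sum of such modes, each
having the same degree as the product.
\end{lemma}

\begin{proof}
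(a) The vectors whose modes preserve the submodule form an $R$--module
which contains the $g$--eigencomponents of each of its elements. By
\eqref{borcherds} and descending induction on $l$, it contains $a_{(l)}b$
whenever it contains $a$ and $b$.

(b) It is enough to treat a product $a_{(t)}b_{(s)}$, where $a$ is an
eigenvector of $g$. Choose $r\in t+\Z$ so large that $a_{(r+j)}M_x=0$ for
all $j\geq0$, and put $l=t-r$. On $M_x$, identity \eqref{borcherds}
expresses $a_{(t)}b_{(s)}$ through modes of elements of $V_R$ and the
products $a_{(t-j)}b_{(s+j)}$ with $j>0$. Now use descending induction
on $s$.
\end{proof}

\subsection{Full structures}

\begin{definition}
A stable $R$--structure $M_R$ is \emph{full} if, for all $x$ and $y$,
every $R$--linear map $M_{R,x}\to M_{R,y}$ is the restriction of a sum of
modes of degree $y-x$ of elements of $V_R$.
\end{definition}

\begin{lemma}\label{full}
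Let $M_R$ be a stable $R$--structure on $M\neq0$.

{\rm(a)} If $M_R/\m M_R$ has no non-zero proper graded submodule for any
maximal ideal $\m\subset R$, then $M_R$ is full.

{\rm(b)} If $M_R$ is full, then every stable $R$--submodule of $M$ equals
$I\cdot M_R$ for some $R$--submodule $I\subset\C$. In particular, every
stable $R$--structure is a scalar multiple of $M_R$.
\end{lemma}

\begin{proof}
(a) Let $E_{xy}\subset\on{Hom}_R(M_{R,x},M_{R,y})$ consist of the maps
given by sums of modes. By Lemma \ref{modes}(b) these spaces are closed
under composition. Modulo $\m$, each non-zero weight space is a simple
$E_{xx}$--module. By Burnside's theorem, $E_{xx}$ maps onto its
endomorphism algebra. If $M_x$ and $M_y$ are non-zero, the image of
$E_{xy}$ modulo $\m$ is a non-zero sub-bimodule over the two matrix
algebras, so it contains every map. Thus the finitely generated module
$\on{Hom}_R(M_{R,x},M_{R,y})/E_{xy}$ vanishes modulo every $\m$, and it
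is zero by Nakayama's lemma.

(b) Let $P$ be stable, and choose a homogeneous basis of $M_R$. All
matrix units in this basis preserve $P$. Hence $I=\{c\in\C: ce\in P\}$
does not depend on the basis vector $e$, and $P=I\cdot M_R$. If $P$ is an
$R$--structure, then $I$ is finitely generated of rank one, hence free.
\end{proof}

\section{Lattice Vertex Algebras}

In this section we recall the integral form of $V_N$ and the orbifold
construction. Throughout, $N$ is a positive definite even unimodular
lattice with inner product $\la\ ,\ \ra$.

\subsection{The Fock space}

Let $S$ be the polynomial algebra generated by the creation operators
$\alpha(-m)$, where $\alpha\in N\otimes\C$ and $m\geq1$. We give
$\alpha(-m)$ degree $m$. Let $\alpha(m)$ be the derivation of $S$ with
$\alpha(m)\beta(-k)=m\delta_{m,k}\la\alpha,\beta\ra$. For $\alpha\in N$
put
\[
 E^-(\alpha,x)=\exp\sum_{m\geq1}\frac{\alpha(-m)}{m}x^m,\qquad
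 E^+(\alpha,x)=\exp\Big(-\sum_{m\geq1}\frac{\alpha(m)}{m}x^{-m}\Big).
\]
These series are multiplicative in $\alpha$, and
\begin{equation}\label{commute}
 E^+(\alpha,x)E^-(\beta,y)
 =(1-y/x)^{\la\alpha,\beta\ra}E^-(\beta,y)E^+(\alpha,x).
\end{equation}

Let $S_R$ be the $R$--algebra generated by the coefficients of all the
$E^-(\alpha,x)$. By \eqref{commute}, it is preserved by the coefficients
of $E^+(\alpha,x)$. A basis of $N$ identifies $S_R$ with a tensor product
of rings of symmetric functions, and so does the dual basis.

Give $S$ the bilinear form for which $1$ has norm one and $\alpha(m)$ is
adjoint to $\alpha(-m)$. Under the two identifications it becomes the
tensor product of the Hall pairings, so it is perfect on $S_R$. A vector
fixed by every $E^+(\alpha,x)$ is orthogonal to the augmentation ideal.
We have thus shown the following:

\begin{lemma}\label{vacuum}
Let $\m\subset R$ be a maximal ideal. If $s\in S_R/\m S_R$ satisfies
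$E^+(\alpha,x)s=s$ for all $\alpha\in N$, then $s$ is a constant.
\end{lemma}

\subsection{The form $V_{N,R}$ and the orbifold}\label{orbdef}

The vectors $e^\alpha$, $\alpha\in N$, generate over $R$ the subalgebra
\[
 V_{N,R}=\bigoplus_{\alpha\in N}S_R\otimes e^\alpha\subset V_N.
\]
It is a self-dual form, and it contains the conformal vector
\cite{B,DG,Mc}.

Let $g$ be an automorphism of $V_N$ of order $n$. After a conjugation we
may assume that
\begin{equation}\label{standard}
 g\,e^\alpha=\eta(\alpha)e^{\nu\alpha},
\end{equation}
where $\nu$ is an isometry of $N$ and the $\eta(\alpha)$ are roots of
unity (see \cite{HM}). Then $g$ preserves $V_{N,R}$. The projector
$\frac1n\sum_j g^j$ is self-adjoint and defined over $R$. Hence
\[
 U_R=(V_{N,R})^g
\]
is a self-dual form of $U=V_N^g$.

For each $i\in\Z/n\Z$ there is a unique irreducible $g^i$--twisted
module $V_N(g^i)$. It carries an operator $\phi$ with
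\begin{equation}\label{phi}
 \phi\,Y(a,z)\,\phi^{-1}=Y(ga,z),\qquad \phi^n=1.
\end{equation}
We call $g$ \emph{admissible} if the lowest weight of $V_N(g)$ lies in
$\frac1n\Z$ and the lowest weight of $V_N(g^i)$ is positive for
$i\neq0$. It is proved in \cite{EMS} that for admissible $g$ one can
choose non-zero eigenspaces $V^i\subset V_N(g^i)$ of $\phi$, with
$V^0=U$, so that
\[
 \orb=\bigoplus_{i\in\Z/n\Z}V^i
\]
is a holomorphic vertex operator algebra. This algebra is graded by
$\Z/n\Z$, and its products extend the action of $U$ on the $V^i$.

\section{Twisted Sectors over $R$}

In this section we construct full $R$--structures on the twisted
sectors. Until Section \ref{eigen}, $g$ is any automorphism of the form
\eqref{standard} with $g^n=1$, and $M=V_N(g)$. The results will then
apply to every power of the automorphism defining the orbifold.

\subsection{Twisted fields}

We use the description of $M$ due to Lepowsky \cite{L}, in the form given
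by Bakalov and Kac \cite{BK}. The case of arbitrary roots of unity
$\eta(\alpha)$ follows from that of signs by the operator $\Delta$ of
\cite{Li}, which only shifts the charges below by a rational vector.

Let
\[
 \pi_m=\frac1n\sum_{j=0}^{n-1}\zeta^{-jm}\nu^j,
\]
where the primitive $n$th root of unity $\zeta$ is chosen so that the
Heisenberg mode $\alpha_{(m/n)}$ depends only on $\pi_m\alpha$. Then
\[
 [\alpha_{(m/n)},\beta_{(-k/n)}]=\frac mn\,\delta_{m,k}\la\pi_m\alpha,\beta\ra.
\]
We have $M=S^\nu\otimes\Omega$, where $S^\nu$ is the polynomial algebra
on the negative modes and $\Omega$ is the joint kernel of the positive
ones. Furthermore $\Omega=\bigoplus_\lambda\Omega_\lambda$, where the
\emph{charge} $\lambda$ is a $\nu$--invariant vector and $\alpha_{(0)}$
acts on $\Omega_\lambda$ by $\la\alpha,\lambda\ra$. The operator $L_0$ is
a scalar on each $\Omega_\lambda$. The twisted fields are
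\begin{equation}\label{field}
 Y(e^\alpha,z)=z^{b_\alpha}\,u_\alpha\,z^{\alpha_{(0)}}\,
 E^-_\alpha(z)E^+_\alpha(z).
\end{equation}
Here $b_\alpha\in\Q$,
\[
 E^\pm_\alpha(z)=\exp\Big(-\sum_{\pm r>0}\frac{\alpha_{(r)}}{r}z^{-r}\Big),
\]
and the $u_\alpha$ are operators on $\Omega$ with the following
properties:
\begin{itemize}
\item $u_0=1$ and $u_\alpha\Omega_\lambda=\Omega_{\lambda+\pi_0\alpha}$;
\item $u_\alpha u_\beta=c(\alpha,\beta)u_{\alpha+\beta}$, where
$c(\alpha,\beta)$ is a product of a sign and integer powers of $n$ and of
the numbers $1-\zeta^j$, $0<j<n$, so that $c(\alpha,\beta)\in R^\times$;
\item on each $\Omega_\lambda$, the operators $u_{\nu\alpha}$ and
$u_\alpha$ differ by a root of unity.
\end{itemize}
Put $K=N\cap\ker\pi_0$. Since $M$ is irreducible, the charges form one
coset of $\pi_0N$, and each $\Omega_\lambda$ is irreducible under the
$u_\alpha$ with $\alpha\in K$.

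\subsection{The twisted Fock space}

We embed $S^\nu$ into $S$ by sending $\alpha_{(-m/n)}$ to
$(\pi_{-m}\alpha)(-m)$. For $m>0$ the mode $\alpha_{(m/n)}$ is then the
restriction of $\frac1n\alpha(m)$. With $x=z^{1/n}$ we obtain
\begin{equation}\label{twE}
 E^-_\alpha(z)=\prod_{j=0}^{n-1}E^-(\nu^j\alpha,\zeta^jx),\qquad
 E^+_\alpha(z)=E^+(\alpha,x)\big|_{S^\nu}.
\end{equation}
Hence the coefficients of $E^\pm_\alpha(z)$ preserve
$S^\nu_R=S^\nu\cap S_R$.

Consider the algebra endomorphism of $S$ which sends $\alpha(-m)$ to
$(\pi_{-m}\alpha)(-m)$. It is a projection onto $S^\nu$, and it sends
$E^-(\alpha,x)$ to $E^-_\alpha(z)^{1/n}$. Since $\binom{1/n}{k}\in R$, it
maps $S_R$ into the $R$--algebra generated by the coefficients of the
$E^-_\alpha(z)$. This proves the following:

\begin{lemma}\label{fock}
$S^\nu_R$ is an $R$--structure on $S^\nu$ and a direct summand of $S_R$.
It is generated as an $R$--algebra by the coefficients of the
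$E^-_\alpha(z)$, $\alpha\in N$.
\end{lemma}

\subsection{The vacuum space}

\begin{lemma}\label{omega}
There is an $R$--structure $\Omega_R=\bigoplus_\lambda\Omega_{R,\lambda}$
on $\Omega$, preserved by all the $u_\alpha$, such that the $u_\alpha$
with $\alpha\in K$ span $\on{End}_R\Omega_{R,\lambda}$ for every
$\lambda$.
\end{lemma}

\begin{proof}
Fix a charge $\lambda$. For $\alpha\in(1-\nu)N$ the operator $u_\alpha$
acts on $\Omega_\lambda$ by a unit of $R$. For $\alpha\in K$ we have
$n\alpha=\sum_j(\alpha-\nu^j\alpha)\in(1-\nu)N$, so $u_\alpha^n$ also
acts by a unit. Thus $\Omega_\lambda$ is an irreducible projective
representation of a finite abelian group of exponent dividing $n$. Let
$d$ be its dimension.

Let $K_0\subset K$ consist of the $\alpha$ for which $u_\alpha$ is a
scalar on $\Omega_\lambda$. These scalars are roots of units, hence
units. If $\alpha\in K\setminus K_0$, then by Schur's lemma conjugation
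by some $u_\beta$, $\beta\in K$, multiplies $u_\alpha$ by a scalar
different from $1$. So $u_\alpha$ has trace zero. Together with
Burnside's theorem, this shows that representatives of $K/K_0$ give a
basis of $\on{End}\Omega_\lambda$, whose dual basis for the trace form
consists of the operators $d^{-1}u_\alpha^{-1}$. In particular
$d^2=|K/K_0|$, so $d\in R^\times$.

It follows that the $R$--span $B$ of the $u_\alpha$, $\alpha\in K$, is a
subalgebra and an $R$--structure on $\on{End}\Omega_\lambda$, and that
the trace form is perfect on $B$. The algebra $B\otimes_R\ol{\Q}$ is a
matrix algebra, so it preserves a $\ol{\Q}$--structure on
$\Omega_\lambda$. A non-zero vector of this structure generates under $B$
an $R$--structure $\Omega_{R,\lambda}$. We have
$B\subset\on{End}_R\Omega_{R,\lambda}$. Both sides are self-dual for the
trace form, so they are equal.

Finally, put $\Omega_{R,\lambda+\pi_0\alpha}=u_\alpha\Omega_{R,\lambda}$.
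Since the $c(\alpha,\beta)$ are units, this is well defined and has the
required properties.
\end{proof}

\subsection{Irreducibility modulo $\m$}

Put $M_R=S^\nu_R\otimes_R\Omega_R$. By \eqref{field}, it is preserved by
the modes of the $e^\alpha$. By Lemma \ref{modes}(a), it is a stable
$R$--structure for $V_{N,R}$.

\begin{proposition}\label{twisted}
The $R$--structure $M_R$ is full.
\end{proposition}

\begin{proof}
Let $\m$ be a maximal ideal of $R$, and denote reduction modulo $\m$ by a
bar. By Lemma \ref{full}(a), it suffices to show that a non-zero
submodule $P\subset\ol M$ equals $\ol M$.

Write a vector of $\ol M$ as the sum $v=\sum v_\lambda$ of its non-zero
components of definite charge. Let $\deg v_\lambda$ be the highest degree
in $\ol S{}^\nu$ which occurs in $v_\lambda$. Choose $0\neq v\in P$ for
which
\begin{equation}\label{size}
 \sum_\lambda(1+\deg v_\lambda)
\end{equation}
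is minimal.

Fix $\alpha\in N$ and write
$E^+_\alpha(z)=\sum_{j\geq0}E_jz^{-j/n}$. Then $E_0=1$, and $E_j$ lowers
the degree by $j$. Let $j_\lambda$ be the largest $j$ with
$E_jv_\lambda\neq0$. The series $E^-_\alpha(z)$ has constant term $1$, so
the lowest term of $Y(e^\alpha,z)v_\lambda$ is
\[
 z^{\,b_\alpha+\la\alpha,\lambda\ra-j_\lambda/n}\;
 u_\alpha E_{j_\lambda}v_\lambda .
\]
The vectors $u_\alpha E_{j_\lambda}v_\lambda$ have distinct charges.
Their sum over those $\lambda$ for which the exponent is smallest is
therefore a non-zero element of $P$. By the minimality of \eqref{size},
every $\lambda$ occurs in this sum and every $j_\lambda$ is zero.

Thus, for every $\alpha\in N$, we have $E^+_\alpha(z)v=v$, and the number
$\la\alpha,\lambda\ra$ is the same for all charges $\lambda$ occurring in
$v$. Hence $v$ has a single charge $\lambda$. By Lemma \ref{fock} we have
$\ol S{}^\nu\subset\ol S$, so Lemma \ref{vacuum} and \eqref{twE} give
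$v\in\ol\Omega_\lambda$. We have also seen that $u_\alpha v\in P$ for all
$\alpha$. By Lemma \ref{omega}, $P$ contains $\ol\Omega$.

Now let $w\in\ol\Omega$ have definite charge. By \eqref{commute} and
\eqref{twE},
\[
 Y(e^{\alpha_1},z_1)\cdots Y(e^{\alpha_r},z_r)w
 =f\cdot E^-_{\alpha_1}(z_1)\cdots E^-_{\alpha_r}(z_r)\otimes
 u_{\alpha_1}\cdots u_{\alpha_r}w.
\]
Here $f$ is a monomial times a power series with constant term $1$ in the
variables $(z_j/z_i)^{1/n}$, $i<j$. It is invertible as an iterated
Laurent series, so all coefficients of the remaining factor lie in $P$.
By Lemma \ref{fock}, these coefficients span $\ol M$.
\end{proof}

\subsection{Eigenspaces}\label{eigen}

We return to the situation of Section \ref{orbdef}, and apply Proposition
\ref{twisted} to $M=V_N(g^i)$. By \eqref{phi}, $\phi M_R$ is another
stable $R$--structure. By Lemma \ref{full}(b) it equals $cM_R$ for some
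$c\in\C^\times$. Since $\phi^n=1$, the number $c^n$ is a unit of $R$, and
so is $c$. Therefore $\phi$ and its spectral projectors preserve $M_R$,
and $V^i\cap M_R$ is an $R$--structure on $V^i$.

Let $f$ be an $R$--linear map between two weight spaces of
$V^i\cap M_R$, and extend it by zero on the other eigenspaces of $\phi$.
Then $f$ is given by a sum of modes of elements $a\in V_{N,R}$. Since $f$
commutes with $\phi$, formula \eqref{phi} allows us to replace each $a$
by $\frac1n\sum_j g^ja\in U_R$. Thus, we obtain the following:

\begin{proposition}\label{sectors}
Each $U$--module $V^i$ has an $R$--structure which is full for $U_R$.
\end{proposition}

\section{Self-dual Forms of Orbifolds}\label{sec:orb}

\subsection{Reordering fields}

\begin{lemma}\label{reorder}
Let $w^1,\dots,w^r$ be elements of a vertex algebra. The $\Z$--span of the
coefficients of $Y(w^1,z_1)\cdots Y(w^r,z_r)\vac$ does not depend on the
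order of the factors.
\end{lemma}

\begin{proof}
For $k$ large, multiplication by $\prod_{a<b}(z_a-z_b)^k$ turns every
ordering of the factors into the same power series $F$ in
$z_1,\dots,z_r$. Conversely, each ordering is the product of $F$ and an
expansion of $\prod_{a<b}(z_a-z_b)^{-k}$. This expansion is homogeneous
with integer coefficients, so each coefficient of the product is a finite
integer combination of coefficients of $F$. All the spans therefore equal
the span of the coefficients of $F$.
\end{proof}

\subsection{Extension of a form}

\begin{proposition}\label{extension}
Let $V=\bigoplus_{i\in\Z/n\Z}V^i$ be a vertex operator algebra graded by
$\Z/n\Z$, with all $V^i\neq0$ and with conformal vector in $U=V^0$. Let
$U_R$ be a self-dual form of $U$. Suppose that each $V^i$ has an
$R$--structure $M^i$ which is full for $U_R$. Then $V$ has a self-dual
form over $R$ whose intersection with $U$ is $U_R$.
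\end{proposition}

\begin{proof}
We may assume that $n\geq2$. The bilinear form pairs $V^i$ with
$V^{-i}$. For submodules $X,X'\subset V$ we write $X\cdot X'$ for the
span of all $x_{(l)}x'$ with $x\in X$ and $x'\in X'$.

\emph{Step 1.} We first show that each $M^i$ is preserved by the
operators $L_{\pm1}^k/k!$. The identity
\[
 Y(a,z)e^{xL_{-1}}=e^{xL_{-1}}Y(a,z-x)
\]
shows that $\sum_k(L_{-1}^k/k!)M^i$ is stable. It agrees with $M^i$ in
the lowest weight, so it equals $M^i$ by Lemma \ref{full}(b).

Since $U_R$ is preserved by $L_1^k/k!$, formula \eqref{inv} shows that
the dual of $M^i$ is a stable $R$--structure on $V^{-i}$. It is therefore
a scalar multiple of $M^{-i}$, and it is preserved by $L_{-1}^k/k!$.
Taking adjoints, we see that $L_1^k/k!$ preserves $M^i$.

Let $P$ be any non-zero scalar multiple of $M^1$, and let
$P'\subset V^{-1}$ be its dual. Skew-symmetry gives $P\cdot U_R\subset P$
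and $P'\cdot U_R\subset P'$. For $x'\in P'$, $x\in P$ and $u\in U_R$,
formula \eqref{inv} shows that the coefficients of $(Y(x',z)x,u)$ lie in
$(P,P')=R$. Since $U_R$ is self-dual, we conclude that
\begin{equation}\label{alternate}
 P\cdot U_R\subset P,\qquad P'\cdot P\subset U_R.
\end{equation}

\emph{Step 2.} For $i\in\Z$, let $P_i\subset V^i$ be the $R$--span of the
vectors
\[
 w^1_{(l_1)}\cdots w^r_{(l_r)}\vac
\]
in which $p$ of the $w^j$ are taken from $P$, another $p'$ are taken from
$P'$, the rest are taken from $U_R$, and $p-p'=i$. The untwisted case of
\eqref{borcherds} gives
\begin{equation}\label{graded}
 P_i\cdot P_j\subset P_{i+j}.
\end{equation}

When $i=0$, Lemma \ref{reorder} lets us apply the fields from $P$ and
$P'$ alternately, starting with one from $P$, and apply those from $U_R$
last. By \eqref{alternate} we get $P_0=U_R$.

By \eqref{inv} and Step 1, the adjoint of a mode of an element of $P$ is
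a sum of modes of elements of $P$. The same holds for $P'$ and $U_R$.
Moving all the modes to one side of the bilinear form, we find
\[
 (P_i,P_{-i})\subset(\vac,P_0)=R.
\]

\emph{Step 3.} We claim that the ideal generated by $(P_i,P_{-i})$ is all
of $R$. We may take $i>0$. Let $h$ be the lowest weight of $V^1$, which
is also that of $V^{-1}$. Choose $x\in P$ and $x'\in P'$ of weight $h$
with $(x,x')=1$. Both are killed by $L_1$, so \eqref{inv} gives
$x'_{(2h-1)}x=(-1)^h\vac$. Therefore
\[
 \big(x'_{(2h-1)}x_{(-1)}\big)^i\vac=\pm\vac.
\]
By Lemma \ref{reorder}, $\vac$ is an integer combination of vectors
obtained from $\vac$ by applying first $i$ modes of $x$ and then $i$
modes of $x'$. Pair this relation with $\vac$ and move the modes of $x'$
to the other side. This expresses $1$ as a sum of elements of
$(P_i,P_{-i})$, as claimed.

By Lemma \ref{full}(b), $P_i=I_iM^i$ for some $R$--submodule
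$I_i\subset\C$. Let $c_i$ be a scalar for which $c_iM^{-i}$ is the dual
of $M^i$. We have just shown that $I_iI_{-i}=c_iR$. Thus $I_i$ is a
scalar multiple of an invertible fractional ideal of $R$, and such ideals
are principal. Consequently $P_i$ is an $R$--structure on $V^i$, and
$P_{-i}$ is its dual.

\emph{Step 4.} In particular, $P_n=\gamma U_R$ and
$P_{-n}=\gamma^{-1}U_R$ for some $\gamma\in\C^\times$. Multiplying $P$ by
a scalar $t$ multiplies $P_i$ by $t^i$. We may therefore choose $P$ so
that $P_n=P_{-n}=U_R$. Since $\vac\in P_{\pm n}$, formula \eqref{graded}
gives $P_{i+n}=P_i$ for all $i$. Hence $\bigoplus_{i=0}^{n-1}P_i$ is
closed under all products, and it is self-dual by Step 3.
\end{proof}

Combining Propositions \ref{sectors} and \ref{extension}, we obtain the
following:

\begin{theorem}\label{orbifold}
Let $N$ be a positive definite even unimodular lattice, and let $g$ be an
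admissible automorphism of $V_N$ of order $n$. Then $\orb$ has a
self-dual form over $\Zb[1/n]$ which contains the conformal vector.
\end{theorem}

\section{Casimir Operators and Bad Primes}

In this section $A$ is an arbitrary subring of $\C$. Forms are not
required to contain the conformal vector.

\subsection{Casimir operators}

For $a\in V_m$ let $o(a)=a_{(m-1)}$ be the mode which preserves weights.
Choose dual bases $\{e_i\}$ and $\{e^i\}$ of $V_m$, and put
\[
 C_m=\sum_i o(e_i)\otimes o(e^i)\in\on{End}(V\otimes V).
\]

\begin{proposition}\label{casimir}
If $V$ has a self-dual form over $A$, then every rational eigenvalue of
$C_m$ belongs to $A$.
\end{proposition}

\begin{proof}
By self-duality, $\sum_ie_i\otimes e^i$ lies in
$V_{A,m}\otimes_AV_{A,m}$. Hence $C_m$ preserves the finitely generated
$A$--module $V_{A,x}\otimes_AV_{A,y}$, which spans $V_x\otimes V_y$. By
the Cayley--Hamilton theorem, its eigenvalues are integral over $A$.

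Suppose that a fraction $a/b$ in lowest terms is integral over $A$. Then
so is $1/b$, which is an integer combination of $a/b$ and $1$.
Multiplying a monic equation of degree $k$ for $1/b$ by $b^{k-1}$ gives
$1/b\in A$.
\end{proof}

\subsection{Reminder on the associated lattice}

Let $V$ be holomorphic. The Lie algebra $V_1$ is reductive, and each
$V_m$ is a completely reducible $V_1$--module \cite{DM,Ma}. The formula
$a_{(1)}b=\la a,b\ra\vac$ defines a non-degenerate invariant form on
$V_1$, equal to $-(\ ,\ )$. Fix a Cartan subalgebra $\h\subset V_1$, and
identify $\h^*$ with $\h$ by means of $\la\ ,\ \ra$.

Let $W$ be the commutant in $V$ of the Heisenberg algebra generated by
$\h$. The commutant of $W$ is a lattice algebra $V_L$, where
$L\subset\h$ is a positive definite even lattice of rank $\dim\h$
\cite{Ma}. We call $L$ the \emph{associated lattice} of $V$. Because $V$
is holomorphic, every irreducible $V_L$--module occurs in it:
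\begin{equation}\label{decomposition}
 V=\bigoplus_{\mu+L\in L^*/L}V_{\mu+L}\otimes W_{\mu+L},
\end{equation}
where the $W_{\mu+L}$ are non-zero $W$--modules and $W_L=W$ (see
\cite{H,HM}). In particular, the set of weights of $\h$ on $V$ is $L^*$.

\subsection{The obstruction}

\begin{theorem}\label{obstruction}
Let $V$ be a holomorphic vertex operator algebra with associated lattice
$L$. If $V$ has a self-dual form over $A$, then $|L^*/L|$ is invertible
in $A$.
\end{theorem}

\begin{proof}
Choose a system of positive roots for $V_1$. Let $u,v\in V$ be highest
weight vectors for $V_1$, of weights $\lambda$ and $\mu$. In $C_1$ the
root space of $\alpha$ is paired with that of $-\alpha$, and each such
term kills $u\otimes v$. Only $\h$ contributes, and so
\[
 C_1(u\otimes v)=-\la\lambda,\mu\ra\,u\otimes v.
\]
The eigenvalue is rational. By Proposition \ref{casimir},
$\la\lambda,\mu\ra\in A$.

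We now show that the highest weights generate $L^*$. For $\mu\in L^*$,
let $m(\mu)$ be the lowest conformal weight of a vector of $\h$--weight
$\mu$. By \eqref{decomposition}, $m(\mu)-\frac12\la\mu,\mu\ra$ depends
only on $\mu+L$, so it is bounded. Hence there is a constant $c$ such
that
\[
 \la\mu,\alpha\ra>c\quad\Longrightarrow\quad m(\mu+\alpha)>m(\mu)
\]
for every positive root $\alpha$. If $\la\mu,\alpha\ra>c$ for all
positive roots, then a vector of $\h$--weight $\mu$ in $V_{m(\mu)}$ is
killed by all positive root vectors, and $\mu$ is a highest weight. Every
element of $L^*$ is a difference of two such $\mu$.

It follows that the Gram matrix of $L^*$ has entries in $A$. Its
determinant is $|L^*/L|^{-1}$.
\end{proof}

\begin{corollary}
Suppose that a holomorphic vertex operator algebra $V$ has a self-dual
form over a ring of algebraic integers. Then $V\cong V_L\otimes W$, where
$L$ is even unimodular and $W_1=0$.
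\end{corollary}

\begin{proof}
The lattice $L$ is unimodular by Theorem \ref{obstruction}, so
\eqref{decomposition} has a single term. The space $W_1$ centralizes
$\h$ and is orthogonal to it, so it is zero.
\end{proof}

\subsection{Two examples}

The first example shows that any finite set of primes can occur. Let
$\Lambda$ be the Leech lattice, let $N=\Lambda^{\oplus n}$, and let $g$ be
the cyclic permutation of $V_N=V_\Lambda^{\otimes n}$. A cycle of length
$k$ contributes $k-1/k$ to the lowest weight of a twisted sector. Hence
$g$ is admissible, and the twisted sectors contain no vectors of weight
one. The weight one space of $\orb$ is therefore the diagonal copy of
$\Lambda\otimes\C$, which is abelian.

Take $\lambda,\mu$ in the first copy of $\Lambda$ with
$\la\lambda,\mu\ra=1$. The vector
$\sum_jg^je^\lambda\otimes\sum_jg^je^\mu$ is an eigenvector of $C_1$ with
eigenvalue $-1/n$. By Theorem \ref{orbifold} and Proposition
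\ref{casimir}, this orbifold has a self-dual form over a ring
$A\supset\Zb$ if and only if $n$ is invertible in $A$.

The second example shows that the condition $V_1=0$ does not guarantee a
self-dual integral form. Let $N$ be an even unimodular lattice of rank
$48$ and minimal norm $6$, such as $P_{48p}$ \cite{CS}. Let $V$ be the
orbifold of $V_N$ by a lift of $-1$. The lowest weight space $T$ of the
twisted sector has weight $48/16=3$ and is contained in $V$. Hence
$V_1=0$, and $V_2$ has the orthogonal basis
\[
 h_i(-1)h_j(-1)\vac,\qquad i\leq j,
\]
where $\{h_i\}$ is an orthonormal basis of $N\otimes\C$. For $i<j$ the
weight-preserving mode of this vector vanishes on $T$. For $i=j$ it acts
on $T$ by $1/8$, and the vector has norm $2$ (see \cite{FLM}). Thus $C_2$
acts on $T\otimes T$ by
\[
 48\cdot\frac12\cdot\frac1{64}=\frac38 .
\]
So $V$ has a self-dual form over $A\supset\Zb$ if and only if $2$ is
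invertible in $A$. The same construction applied to the Leech lattice
gives $V^\natural$. There the twisted sector contributes to $V_2$, and
this computation does not apply.

\section{Central Charge $24$}

The associated lattices of the $70$ holomorphic vertex operator algebras
of central charge $24$ with $V_1\neq0$ fall into eleven genera \cite{H}.
H\"ohn and M\"oller \cite{HM} proved that each of these algebras is
isomorphic to $\orb$, where $N$ is a Niemeier lattice and $g$ is an
admissible automorphism whose order $n$ depends only on the genus. The
data from \cite{H,HM} are as follows.

\[
\begin{array}{c|c|c|c|c}
\text{genus} & \on{rk}L & |L^*/L| & n & \text{number of algebras}\\ \hline
A & 24 & 1 & 1 & 24\\
B & 16 & 2^{10} & 2 & 17\\
C & 12 & 3^{8} & 3 & 6\\
D & 12 & 2^{14} & 2 & 9\\
E & 10 & 2^{14} & 4 & 5\\
F & 8 & 5^{6} & 5 & 2\\
G & 8 & 2^{6}3^{6} & 6 & 2\\
H & 6 & 7^{5} & 7 & 1\\
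I & 6 & 2^{15} & 8 & 1\\
J & 6 & 2^{8}3^{5} & 6 & 2\\
K & 4 & 2^{6}5^{4} & 10 & 1
\end{array}
\]

\begin{theorem}\label{main}
Let $V$ be a holomorphic vertex operator algebra of central charge $24$
with $V_1\neq0$, and let $L$ be its associated lattice.

{\rm(a)} For a ring $\Zb\subset A\subset\C$, the algebra $V$ has a
self-dual form over $A$ if and only if $|L^*/L|$ is invertible in $A$.
The form can then be chosen to contain the conformal vector.

{\rm(b)} The algebra $V$ has a self-dual form over some ring of algebraic
integers if and only if it is a Niemeier lattice algebra. In that case it
has one over $\Z$.
\end{theorem}

\begin{proof}
The condition in (a) is necessary by Theorem \ref{obstruction}. In every
row of the table, $n$ and $|L^*/L|$ have the same prime divisors. So if
the condition holds, then $A$ contains $\Zb[1/n]$, and Theorem
\ref{orbifold} provides the form.

By Theorem \ref{obstruction}, a self-dual form over a ring of algebraic
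integers can exist only in the first row of the table, where $V=V_L$ for
a Niemeier lattice $L$. These algebras have self-dual forms over $\Z$ by
\cite{B,DG}. This proves (b).
\end{proof}

\end{document}
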